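\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{Integral Generators for Stable Centres: Finite Symplectic and Orthogonal Groups}
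\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farahat and Higman found generators for the centre of $\Z S_n$, and these act on irreducible representations by symmetric functions of contents. We prove a corresponding theorem for a symplectic or orthogonal group $G$ over a finite field of odd characteristic $p$. The centre of $\Z[1/2p]G$ is generated by the coefficients of three explicit power series, whose eigenvalues we compute. The series come from a single polynomial ring which maps onto the centres for all ranks at once.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $q$ be a power of an odd prime $p$, and let $G$ be a symplectic or orthogonal group over $\F_q$. In this paper we give generators for the ring $Z(\Z[1/2p]G)$ and compute how they act on irreducible representations. The generators do not depend on the rank of $G$. They also generate the centre of the group algebra over every field of characteristic not dividing $2q$.

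\medskip\noindent
The model for this result is the symmetric group. Consider the central element
\[
E(t)=\sum_{g\in S_n}t^{\,n-\mathrm{cycles}(g)}g=\prod_{i=1}^n(1+tJ_i),
\]
where the $J_i$ are the Jucys--Murphy elements \cite{Jucys}. Farahat and Higman \cite{FH} showed that the structure constants of $Z(\Z S_n)$ are polynomial in $n$, and went on to prove that the coefficients of $E(t)$ generate this ring. On the representation labelled by $\lambda$, the element $E(t)$ acts by $\prod_{\square\in\lambda}(1+t\,c(\square))$, where $c$ is the content. So the $\ell$-blocks of $S_n$ are found by reducing these products modulo $\ell$. Ryba \cite{Ryba} extended this theory to wreath products.

\medskip\noindent
For finite classical groups the first half of the theory is known. Wan and Wang \cite{WW} and \"Ozden \cite{Ozden} proved that the top-degree structure constants are stable for general linear and symplectic groups respectively. Kannan and Ryba \cite{KR} proved for all the classical families that the structure constants are polynomial in $q^n$. These papers do not provide generators. Following work of Li, Shan and Zhang \cite{LSZ}, Huang, Li and Shen \cite{HLS} showed that the bubbles of a categorical Heisenberg action generate the centre over a splitting field of characteristic zero. Over such a field, generating the centre is the same as separating the irreducible characters. An integral theorem must also account for all the congruences between central characters.

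\medskip\noindent
We construct three power series $E_\alt,E_\sym,E_\sgn$ in variables $h_0,h_1,\ldots$ with coefficients in $Z(\Z[1/p]G)$. Our main result, Theorem \ref{main}, is that their coefficients generate $Z(\Z[1/2p]G)$. It also expresses their eigenvalues on every irreducible character in terms of rational functions determined by Harish-Chandra branching. These functions play the role of the coloured weight functions of \cite{LSZ,HLS}. Inducing with a self-dual cuspidal representation multiplies the eigenvalue by two linear factors. For example, a unipotent principal series character of $Sp_{2n}(\F_q)$ has a bipartition $(\alpha,\beta)$, and $E_\sym$ acts on it by
\[
\prod_{\square\in\alpha}(1-tq^{c(\square)+1})(1+tq^{c(\square)})\prod_{\square\in\beta}(1-tq^{c(\square)-1})(1+tq^{c(\square)}),\qquad t=\sum_ih_i .
\]
We do not treat even $q$, or generation at the prime $2$. We also do not give a one-step rule for inducing with a cuspidal representation that is not self-dual.

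\medskip\noindent
In place of the partial permutations of Ivanov and Kerov \cite{IK} and the bounding pairs of \cite{KR}, we use \emph{Seifert triples}. These are non-injective versions of the bilinear forms that Wall \cite{Wall} attaches to isometries, and they multiply as Seifert forms do in Picard--Lefschetz theory. Similar data appear in the work of Goldberg and Shahidi \cite{GS} on intertwining operators. Summing over Seifert triples gives a homomorphism to the centre from a ring $H$ of functions on bilinear forms. This homomorphism has denominators. We cancel them with a version of the shift symmetry of Nakatsu and Takasaki \cite{NT}, and we prove generation by comparing two discriminants.

\medskip\noindent
The paper is organised as follows. Section 2 collects background. Section 3 introduces Seifert triples and determines which elements have integral image. Section 4 identifies $H\otimes\C$ with a ring of symmetric functions, and Section 5 describes central characters in these terms. Section 6 shows that $H[1/2]$ is a polynomial ring, and Section 7 proves the main theorem.

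\section{Background}
\noindent
We write $GL_r=GL_r(\F_q)$. A function, or an element of a group algebra, is \emph{integral} if its values or coefficients lie in $\Z[1/p]$.

\subsection{Symmetric Functions}
Let $\Sym$ be the ring of symmetric functions over $\C$, and let $f^\perp$ be the adjoint of multiplication by $f$ for the Hall form \cite{Mac}. An \emph{alphabet} $\alpha$ is a ring homomorphism $f\mapsto f[\alpha]$, specified by the values $p_k[\alpha]$. Alphabets are added by adding these values. For scalars $u,a,b,x$ and a fixed $Q>1$ we put
\[
p_k[u\cdot\alpha]=u^kp_k[\alpha],\qquad p_k\Big[\frac{a+b}{1-Q^{\pm1}}\Big]=\frac{a^k+b^k}{1-Q^{\pm k}},\qquad p_k[(Q-1)x]=(Q^k-1)x^k .
\]
The alphabet $X$ is the identity map, and $\Exp[\alpha X]=\sum_\lambda s_\lambda[\alpha]s_\lambda=\exp\sum_kp_k[\alpha]p_k/k$. Let $c(\lambda)$ be the sum of the contents of $\lambda$, and put $\nabla s_\lambda=Q^{c(\lambda)}s_\lambda$.

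For $m\neq0$ define $\cE_m(t)s_\lambda=\sum_it^{\lambda_i-i}s_{\lambda+me_i}$, with the usual straightening rule. By the boson-fermion correspondence (see \cite{OP,NT}), $\cE_m(t)$ is the coefficient of $z^m$ in
\begin{equation}\label{vertex}
\cE(z)=\frac1{t-1}\exp\Big(\sum_{j\ge1}\frac{1-t^{-j}}{j}p_jz^j\Big)\exp\Big(\sum_{j\ge1}\frac{t^j-1}{j}p_j^\perp z^{-j}\Big).
\end{equation}
Summing the contents of a ribbon in the Murnaghan--Nakayama rule gives
\begin{equation}\label{ribbon}
\nabla p_k\nabla^{-1}=Q^{k(k+1)/2}\cE_k(Q^k),\qquad \nabla^{-1}p_k^\perp\nabla=Q^{-k(k-1)/2}\cE_{-k}(Q^k).
\end{equation}

\begin{lemma}\label{shift}
If $\alpha=(a+b)/(1-Q)$ and $f\in\Sym$, then
\[
\nabla^{-1}f^\perp\nabla\,\Exp[\alpha X]=\Exp[\alpha X]\;(\nabla f)\big[\alpha+(ab/Q)\cdot X\big].
\]
\end{lemma}
\begin{proof}
Both sides are polynomial in $a,b$ in each degree, so we may assume $ab\ne0$. Let $\mathsf{m}$ be multiplication by $\Exp[\alpha X]$, and let $\mathsf{t}$ be the substitution $X\mapsto X+(Q/ab)\cdot\alpha$. Take $t=Q^k$ in \eqref{vertex} and put $F(z)=\prod_{j=0}^{k-1}(1-aQ^j/z)(1-bQ^j/z)$. Then
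\[
\mathsf{m}^{-1}\cE(z)\mathsf{m}=F(z)\cE(z),\qquad \mathsf{t}\,\cE(z)\mathsf{t}^{-1}=z^{2k}(ab)^{-k}Q^{-k(k-1)}F(z)\cE(z).
\]
By \eqref{ribbon}, the operator identity $\mathsf{m}^{-1}\nabla^{-1}f^\perp\nabla\mathsf{m}=(ab/Q)^{\deg f}\,\mathsf{t}\nabla f\nabla^{-1}\mathsf{t}^{-1}$ holds for $f=p_k$. Both sides are multiplicative in $f$, so it holds for all homogeneous $f$. Apply it to $1$.
\end{proof}

\subsection{Characters of General Linear Groups}
The cuspidal representations $\rho$ of $GL_d$ correspond to the orbits of size $d=d_\rho$ of $\xi\mapsto\xi^q$ on complex roots of unity of order prime to $p$. An irreducible representation $\tau$ of $GL_r$ is given by partitions $\lambda_\rho$ with $\sum d_\rho|\lambda_\rho|=r$. We let one-row partitions label the linear characters, and put $\nu(\tau)=\prod_\rho q^{d_\rho c(\lambda_\rho)}$.

We write $\circ$ for Harish-Chandra induction. The standard intertwiners make this product braided \cite{JS}, and $\End(\rho^{\circ m})$ is the Hecke algebra $\mathcal H_m$ of type $A$ with parameter $q^{d_\rho}$. Let $e$ and $e^-$ be the idempotents of the block upper and lower unipotent groups $\UU,\UU^-$ for $GL_{r_1}\times GL_{r_2}$. The double braiding of $\tau_1\circ\tau_2$ is $|\UU|^2ee^-e$. By the formula for the full twist \cite[Theorem 9.2.2]{GP}, it acts on a constituent $\tau$ by
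\begin{equation}\label{braid}
q^{r_1r_2}\,\nu(\tau)/\nu(\tau_1)\nu(\tau_2).
\end{equation}

\begin{definition}
A \emph{colour} $o$ is an orbit of the group generated by $\xi\mapsto\xi^q$ and $\xi\mapsto\xi^{-1}$. The colours $\{1\}$ and $\{-1\}$ are \emph{linear}. Any other colour has even size, and is \emph{unitary} or \emph{split} according as it consists of one or two orbits of $\xi\mapsto\xi^q$. Put $Q_o=q^{|o|}$. Put $\eta_o=-1$ if $o$ is unitary and $\eta_o=1$ otherwise.
\end{definition}
\noindent
The self-dual irreducible representations $\tau_{\bl}$ of $GL_r$ are labelled by families of partitions $\bl=(\lambda_o)$ with $\sum|o||\lambda_o|=r$. Let $\tau_o$ be the representation of $GL_{|o|}$ with a single box in colour $o$. It is cuspidal unless $o$ is split, in which case $\tau_o=\rho\circ\rho^*$.

We need two central elements of $\C GL_r$. The first is the sum $\Upsilon_r$ of all unipotent elements. It acts on $\tau$ by $q^{r(r-1)/2}\tau^D(1)/\tau(1)$, where $\tau^D$ is the Alvis--Curtis dual \cite[Chapters 8, 9]{DM}. By the hook formula, it acts on $\tau_{\bl}$ by
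\begin{equation}\label{unip}
q^{r(r-1)/2}\prod_o\eta_o^{|\lambda_o|}Q_o^{c(\lambda_o)} .
\end{equation}
For the second, let $h(\xi)=\sum_{i\ge0}h_i\xi^i$ have indeterminate coefficients. For a finite set $o$ of roots of unity write $h(o)=\prod_{\xi\in o}h(\xi)$. Let $Z_r(h)$ be the central element acting on $\tau$ by $\prod_\rho h(\rho)^{|\lambda_\rho|}$. It is homogeneous of degree $r$ in the $h_i$. Related constructions for general reductive groups appear in \cite{Eteve}.

\begin{lemma}\label{stable}
The coefficient in $Z_r(h)$ of each monomial in the $h_i$ is integral.
\end{lemma}
\begin{proof}
We use the characteristic map and the notation of \cite[Chapter IV, \S\S4--6]{Mac}, where $M_k=\F_{q^k}^\times$ has character group $L_k$. Regard $Z_r(h)$ as a class function, evaluated at inverses. By the degree formula and the Cauchy identity,
\[
\sum_rq^{r(r-1)/2}\mathrm{ch}(Z_r(h))=\exp\sum_{k\ge1}\frac1{k(q^k-1)}\sum_{\xi\in L_k}h(\xi)h(\xi^q)\cdots h(\xi^{q^{k-1}})\,\tilde p_k(\xi),
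\]
where $\tilde p_k(\xi)=(-1)^{k-1}\sum_{x\in M_k}\langle\xi,x\rangle\tilde p_k(x)$. For a word $w=(i_0,\ldots,i_{k-1})$ let $h_w=\prod h_{i_j}$, and define $x_w\in M_k$ by $\langle\xi,x_w\rangle=\xi^{-\sum i_jq^j}$. By orthogonality the $k$-th summand is $\frac{(-1)^{k-1}}{k}\sum_wh_w\tilde p_k(x_w)$. Rotating $w$ replaces $x_w$ by a Galois conjugate, and repeating $w$ does not change $x_w$. So the series equals
\[
\prod_w\prod_i\big(1-(-1)^{|w|}h_wX_{i,f_w}^{|w|/\deg f_w}\big).
\]
Here $w$ runs over aperiodic words up to rotation, and $f_w$ is the minimal polynomial of $x_w$. This product has integer coefficients. Hence its expansion in the Hall--Littlewood functions $\tilde P_\mu$, which correspond to the indicator functions of conjugacy classes, has coefficients in $\Z[1/p]$.
\end{proof}

\subsection{Bilinear Forms}\label{forms}
By a \emph{form} we mean a non-degenerate bilinear form $Y$ over $\F_q$, with no symmetry assumed. We recall their classification \cite{Wall,FG}. Identify $\overline\F_q^\times$ with the roots of unity above. The Jordan type of $Y^{-1}Y^T$ gives a partition for each colour $o$. A part $i$ of multiplicity $m$ in colour $o$ contributes $im|o|$ to $\dim Y$.

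If $o=\{1\}$ and $i$ is odd, or $o=\{-1\}$ and $i$ is even, there is one further invariant, a non-degenerate symmetric form of dimension $m$. In the other linear cases $m$ is even. These data are otherwise arbitrary, and they classify forms. Modulo a normal $p$-subgroup, $\Aut Y$ is a product over the pairs $(o,i)$. The factor is $GL_m(\F_{q^d})$ or $U_m(\F_{q^d})$ if $o$ is split or unitary of size $2d$. It is $O_m^\pm(\F_q)$ or $Sp_m(\F_q)$ in the two linear cases.

\section{Seifert Triples}
\begin{definition}
Let $H_r$ be the module of integral functions on isometry classes of forms of dimension $r$. Make $H=\bigoplus_rH_r$ a graded ring by
\[
(f_1f_2)(U,Y)=\sum_{U=U_1\oplus U_2,\;Y(U_2,U_1)=0}f_1(Y|_{U_1})f_2(Y|_{U_2}).
\]
Let $N$ be the operator that acts on $H_r$ by $r$.
\end{definition}
\noindent
We write $H_{\mathbb Q}$ and $H_\C$ for the extensions of scalars. We use the bilinear pairing $\langle f,f'\rangle=\sum_{[Y]}f(Y)f'(Y)/|\Aut Y|$. For a form $Y_1$ on $\F_q^a$ and $f\in H_a$ put
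\[
(D^{Y_1}c)(Y)=\sum_xc\begin{pmatrix}Y_1&x\\0&Y\end{pmatrix},\qquad D_f=\frac1{|GL_a|}\sum_{Y_1}f(Y_1)D^{Y_1}.
\]
Then $\langle D_fc,f'\rangle=\langle c,ff'\rangle$.

Fix $\eps=\pm1$. From now on $V$ carries a non-degenerate form with $B(v,w)=\eps B(w,v)$, and $G(V)$ is its full isometry group.

\begin{definition}
A \emph{Seifert triple} over $V$ consists of a space $U$, a form $Y$ on $U$ and a linear map $\pi:U\to V$ such that
\[
Y(u,u')+\eps Y(u',u)=B(\pi u,\pi u').
\]
For $v\in V$ define $u_v\in U$ by $Y(u,u_v)=B(\pi u,v)$ for all $u\in U$. The \emph{monodromy} of the triple is the map $g:v\mapsto v-\pi u_v$. For $c\in H_{\mathbb Q}$ we sum over isomorphism classes of triples and put
\[
\Phi_V(c)=\sum_{[U,Y,\pi]}\frac{c(Y)}{|\Aut(U,Y,\pi)|}\,g .
\]
\end{definition}
\noindent
Expanding $B(gv,gv')$ shows that $g\in G(V)$. We have $\rk(g-1)\le\dim U$, with equality exactly when $\pi$ is injective. Up to isomorphism, each $g$ comes from exactly one triple with $\pi$ injective: take $U=(1-g)V$ with the \emph{Wall form} $Y(u,(1-g)v)=B(u,v)$. By Witt's theorem, elements with isometric Wall forms are conjugate, and every form is a Wall form when $V$ is large.

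Call $Y$ \emph{null} if $Y+\eps Y^T=0$. When $V=0$ we write $\varphi_0$ for $\Phi_V$. It is the pairing with the indicator function of null forms.

\begin{proposition}
The map $\Phi_V$ is a ring homomorphism $H_{\mathbb Q}\to Z(\mathbb QG(V))$. The ring $H$ is commutative.
\end{proposition}
\begin{proof}
The image is central because $G(V)$ permutes the triples. Suppose a triple has $U=U_1\oplus U_2$ with $Y(U_2,U_1)=0$. Then $Y(u_1,u_2)=B(\pi u_1,\pi u_2)$ for $u_i\in U_i$. So a triple with such a decomposition is the same thing as an arbitrary pair of triples, say with monodromies $g_1,g_2$. Solving for $u_v$ first on $U_2$ and then on $U_1$ gives $g=g_1g_2$. So $\Phi_V$ is multiplicative. Looking at the terms of highest rank shows that the $\Phi_V$ have no common kernel, which gives commutativity.
\end{proof}

\subsection{Integral Elements}
Let $H^\natural$ be the subring of all $c\in H_{\mathbb Q}$ such that $\Phi_V(c)$ is integral for every $V$. For $b\in\Z$ define
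\[
(S_bc)(Y)=\sum_{[Y_0]\ \mathrm{null}}\frac{q^{b\dim Y_0}}{|\Aut Y_0|}\,c(Y_0\perp Y).
\]
These operators commute. They are \emph{unitriangular}, meaning that they change a homogeneous element only by terms of lower degree.

\begin{lemma}\label{Sb}
Each $S_bS_0^{-1}$ preserves $H$.
\end{lemma}
\begin{proof}
Write $q^{\dim Y_0}$ as the number of vectors in $Y_0$. A non-isotropic vector splits off a line. A nonzero isotropic vector lies in a hyperbolic plane with some complement $Y_0'$, and its stabiliser has order $q^{\dim Y_0'+\delta}|\Aut Y_0'|$. Here $\delta=0$ for symmetric and $\delta=1$ for alternating forms. Therefore
\[
S_{b+1}=S_b+q^bP_1S_b+q^{2b-\delta}P_2S_{b-1},
\]
where $P_i$ preserves $H$, lowers degrees by $i$, and commutes with every $S_b$. Induct on $j$ to show, for all $b$ at once, that the part of $S_bS_0^{-1}$ lowering degrees by $j$ is integral. By the recursion, the parts for $b$ and $b+1$ differ by an integral operator, and the claim is trivial for $b=0$.
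\end{proof}

\begin{proposition}\label{onto}
We have $H^\natural=S_0^{-1}H$ and $q^{\pm N}H^\natural=H^\natural$. Moreover $\Phi_V(H^\natural)=Z(\Z[1/p]G(V))$ for every $V$.
\end{proposition}
\begin{proof}
Let $K=\ker\pi$, and note that $Y(k,u)=-\eps Y(u,k)$ for $k\in K$ and $u\in U$. Call a triple \emph{reduced} if $Y|_K=0$. For an automorphism $\phi$ of a reduced triple, $\phi-1$ has image in $K$ and vanishes on $K^\perp\supseteq K$. So the automorphisms form a $p$-group.

For a general triple, let $m$ be the dimension of the radical of $Y|_K$. The radical has $q^{m\dim K'}$ complements $K'$ in $K$. Each complement splits the triple as the orthogonal sum of a null form and a reduced triple, the latter having the same monodromy and a kernel of dimension $m$. Hence
\[
\Phi_V(S_0^{-1}c)=\sum_{\mathrm{reduced}}\frac{(S_{-m}S_0^{-1}c)(Y)}{|\Aut(U,Y,\pi)|}\,g,\qquad m=\dim\ker\pi .
\]
For $c\in H_r$ this is integral by Lemma \ref{Sb}. It is supported on elements with $\rk(g-1)\le r$, and the coefficient of an element of rank $r$ is the value of $c$ on its Wall form. Induction on $r$ now gives both $H^\natural=S_0^{-1}H$ and the surjectivity. Finally $S_0q^{bN}=q^{bN}S_b$, so Lemma \ref{Sb} shows that $q^{bN}$ preserves $H^\natural$.
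\end{proof}

\subsection{The Big Cell}\label{bigcell}
Let $V'=(L\oplus L')\perp V$, where $L$ and $L'$ are dual isotropic spaces of dimension $a$. Let $\UU$ be the unipotent radical of the stabiliser $P$ of $L$, so that $|\UU|=q^{a\dim V+a(a-\eps)/2}$. For $g\in G(V')$ put $Y_g(x,y)=-B(gx,y)$ on $L$. The elements with $Y_g$ non-degenerate make up a double coset of $P$, the \emph{big cell}. For such $g$, the space $V_g=(L+gL)^\perp$ maps isomorphically to both $L^\perp/L=V$ and $(gL)^\perp/gL$. So $g$ induces an element $\bar g\in G(V)$.

\begin{lemma}\label{cell}
For a form $Y_1$ on $L$ and $z=\Phi_{V'}(c)=\sum z(g)g$, we have
\[
\sum_{g:\,Y_g=Y_1}z(g)\,\bar g=|\UU|\;\Phi_V(D^{Y_1}c).
\]
\end{lemma}
\begin{proof}
For a triple over $V'$ we have $Y_g(x,y)=Y(u_x,u_y)$. If this equals $Y_1$, then $y\mapsto u_y$ identifies $(L,Y_1)$ with a subspace $U_1$. We have $U=U_1\oplus U_2$ and $Y(U_2,U_1)=0$, where $U_2=\pi^{-1}(L^\perp)$. In the factorisation $g=g_1g_2$, the element $g_2$ fixes $L$ pointwise, and $g_1$ fixes $V_g$ pointwise because $\pi U_1\subseteq L+gL$. So $\bar g$ is the monodromy of the triple over $V=L^\perp/L$ induced by $U_2$.

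Fix this smaller triple and count the remaining choices. The $L'$-component of $\pi|_{U_1}$ is determined by $B(\pi x,y)=Y_1(x,y)$. Its $V$-component is arbitrary, and the Seifert condition leaves $q^{a(a-\eps)/2}$ choices for its $L$-component. This gives $|\UU|$ choices. The $L$-component of $\pi|_{U_2}$ is arbitrary, and as it varies the block $Y(U_1,U_2)=B(\pi U_1,\pi U_2)$ takes every value once.
\end{proof}

\begin{corollary}\label{test}
Define $(Tc)(Y_1)=\varphi_0(q^{-aN}D^{Y_1}c)$, where $a=\dim Y_1$. Then $H^\natural=T^{-1}H$.
\end{corollary}
\begin{proof}
Let $c\in H^\natural$. Apply Lemma \ref{cell} with $V=0$ to $q^{-aN}c\in H^\natural$. This shows that $Tc$ is integral. So $TS_0^{-1}$ is a unitriangular endomorphism of $H$, and is therefore bijective.
\end{proof}

\section{Twisted Characters}
\noindent
Write forms on $\F_q^r$ as matrices, and let $\sigma(g)=g^{-T}$. A \emph{twisted module} is a representation $\tau$ of $GL_r$ with an invertible operator $\iota$ satisfying $\iota\tau(g)=\tau(\sigma g)\iota$. Its \emph{twisted character} $Y\mapsto\tr(\tau(Y)\iota)$ lies in $H_\C$. An irreducible $\tau$ admits such an $\iota$ exactly when it is self-dual, and $\iota$ is then unique up to a scalar. With $\iota$ unitary, these twisted characters form an orthonormal basis for the Hermitian form $\langle f,\overline{f'}\rangle$. (Their values are studied in \cite{Shu}, but we do not need them.) A central element $z$ of $\C GL_r$ acts by $(zf)(Y)=\sum_gz(g)f(gY)$, and it multiplies the twisted character of $\tau$ by its eigenvalue on $\tau$.

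\begin{proposition}\label{sym}
There is a ring isomorphism $H_\C\cong\bigotimes_o\Sym$, with one factor for each colour, under which $s_{\bl}=\prod_os_{\lambda_o}[X_o]$ is a real-valued twisted character of $\tau_{\bl}$. If $\tau_{\bl}$ is a representation of $GL_r$, then
\begin{equation}\label{norm}
\langle s_{\bl},s_{\bl}\rangle=q^{r^2/2}\prod_oQ_o^{c(\lambda_o)} .
\end{equation}
\end{proposition}
\begin{proof}
Let $(\tau_i,\iota_i)$ be twisted modules with twisted characters $\Theta_i$. On $\tau_1\circ\tau_2=\C GL_r\,e\otimes(\tau_1\otimes\tau_2)$ define
\[
\iota(ge\otimes v)=|\UU|\,\sigma(g)e^-e\otimes(\iota_1\otimes\iota_2)v .
\]
The coset of $g$ contributes to $\tr(Y\iota)$ only if the lower right block of $g^{-1}Yg^{-T}$ is invertible. It then contributes $\Theta_2$ of that block times $\Theta_1$ of its Schur complement. So the twisted character is $\Theta_1\Theta_2$. This construction is associative, and for unitary $\iota_i$ the operator $\iota^*\iota$ is the double braiding \eqref{braid}. Up to a scalar, $\iota$ is the braiding followed by the map $\sigma'$ induced by the diagram automorphism, which reverses the order of the blocks.

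Suppose $\tau_o=\rho$ is cuspidal. Scale its twisted structure so that its twisted character has squared norm $q^{|o|^2/2}$. On $\rho^{\circ m}$, the operator $\iota$ is a multiple of $\sigma'T_{w_0}$. Conjugation by $T_{w_0}$ sends the generator $T_i$ of $\mathcal H_m$ to $T_{m-i}$. Conjugation by $\sigma'$ sends $T_i$ to a multiple of $T_{m-i}$, and the quadratic relation forces the multiple to be $1$. So $\iota$ commutes with $\mathcal H_m$. Let $s_\lambda$ be the twisted character of the image of a primitive idempotent $e_\lambda$ of type $\lambda$. Then $s_\mu s_\nu$ is the twisted character of the image of $e_\mu\otimes e_\nu$, which is $\sum c_{\mu\nu}^\lambda s_\lambda$. Formula \eqref{norm} follows from \eqref{braid}.

Suppose $o$ is split of size $2d$, and put $I_m=\rho^{\circ m}\circ(\rho^*)^{\circ m}$. Then $\End(I_m)=\mathcal H_m\otimes\mathcal H_m$, and $\sigma'$ is a unitary twisted structure which conjugates $x\otimes x'$ to $\hat x'\otimes\hat x$, where $\hat T_i=T_{m-i}$. The self-dual constituents have multiplicity spaces $S^\lambda\otimes S^\lambda$, whose factors are exchanged by $\sigma'$. Hence
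\[
\tr\big(Y(x\otimes x')\sigma'\big)=\sum_\lambda\tr(x\hat x'\mid S^\lambda)\,\theta_\lambda(Y),
\]
where the $\theta_\lambda$ are twisted characters of norm $1$. In particular $\theta_\lambda$ is the twisted character of $(e_\lambda\otimes\hat e_\lambda)I_m$.

Identify $I_m\circ I_{m'}$ with $I_{m+m'}$ by braiding copies of $\rho^*$ past copies of $\rho$. These crossings are natural and square to scalars. So the twisted structure of $I_m\circ I_{m'}$ becomes a multiple of $(T_w\otimes T_w)\sigma'$, where $w$ exchanges blocks of sizes $m$ and $m'$. Since $T_w\hat T_w$ is a double braiding, \eqref{braid} gives, for $|\mu|=m$ and $|\nu|=m'$,
\[
\theta_\mu\theta_\nu=\kappa(m,m')\sum_\lambda c_{\mu\nu}^\lambda\,q^{d(c(\lambda)-c(\mu)-c(\nu))}\theta_\lambda,\qquad|\kappa(m,m')|=q^{2d^2mm'} .
\]
By associativity $\kappa$ is a $2$-cocycle on $\mathbb N$. So $\kappa(m,m')=k_{m+m'}/k_mk_{m'}$ for some scalars with $|k_m|=q^{d^2m^2}$. Take $s_\lambda=k_{|\lambda|}q^{dc(\lambda)}\theta_\lambda$.

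Inducing irreducible representations with disjoint colours gives an irreducible representation. Together with \eqref{braid} and the commutativity of $H$, this gives the isomorphism and the norms. Finally, complex conjugation is a ring automorphism preserving each line $\C s_{\bl}$. Rescale each colour by a phase so that $s_{(1)}[X_o]$ is real. Expanding its powers shows that every $s_\lambda[X_o]$ is then real.
\end{proof}
\noindent
From now on $\nabla$ acts on the factor of colour $o$ with parameter $Q_o$. By \eqref{norm}, for $f$ of degree $a$,
\begin{equation}\label{D}
D_f=q^{aN+a^2/2}\,\nabla^{-1}f^\perp\nabla .
\end{equation}

\section{Central Characters}
\noindent
Let $\chi$ be an irreducible character of $G(V)$ with central character $\omega_\chi$, and let $n=\lfloor\dim V/2\rfloor$. The ring homomorphism
\[
\varphi_\chi(c)=\omega_\chi\big(\Phi_V(q^{-nN}c)\big)
\]
is given by one alphabet $A_{\chi,o}$ for each colour. By Proposition \ref{onto}, these alphabets separate the characters of $G(V)$. We write $A_{0,o}$ when $V=0$. Put
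\[
W_{\chi,o}(z)=\exp\sum_{k\ge1}\frac{1-Q_o^{-k}}{k}\,p_k[A_{\chi,o}]\,z^k .
\]
In the rest of this section we fix $o$, and write $r=|o|$, $Q=Q_o$ and $s=s_{(1)}[X_o]$. We use the notation of Subsection \ref{bigcell} with $a=r$, and write $R$ for Harish-Chandra induction from $GL(L)\times G(V)$ to $G(V')$.

\begin{proposition}\label{branch}
There are numbers $b_{\chi'}$ and $x_{\chi'}$, indexed by the constituents $\chi'$ of $R(\tau_o\boxtimes\chi)$, such that
\[
W_{\chi,o}(z)=\sum_{\chi'}\frac{b_{\chi'}x_{\chi'}}{1-x_{\chi'}z},\qquad\sum_{\chi'}b_{\chi'}=0 .
\]
If $b_{\chi'}\ne0$, then $A_{\chi',o}=A_{\chi,o}+(Q-1)x_{\chi'}$, and the alphabets of the other colours are unchanged. If $\tau_o$ is cuspidal, then every $b_{\chi'}$ is nonzero.
\end{proposition}
\begin{proof}
Let $F(g)=s(Y_g)\chi(\bar g)/\chi(1)$ on the big cell, and $F(g)=0$ elsewhere. This function is $\UU$-bi-invariant and transforms under the Levi subgroup according to $\tau_o\boxtimes\chi$. So it is a combination of matrix coefficients of the constituents $\chi'$. Lemma \ref{cell} and \eqref{D} give
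\begin{equation}\label{F}
\sum_g\Phi_{V'}(q^{-(n+r)N}c)(g)\,F(g)=|\UU||GL_r|\,q^{-nr-r^2/2}\,\varphi_\chi(\nabla^{-1}s^\perp\nabla c).
\end{equation}
The left side is a linear combination of the $\varphi_{\chi'}(c)$. Let $c\{x\}\in\C[x]$ be the value of $c$ at the alphabets of $\chi$, with $(Q-1)x$ added in colour $o$. Write $W_{\chi,o}=\sum_jW_jz^j$. Using \eqref{vertex} and \eqref{ribbon} with $k=1$, equation \eqref{F} takes the form
\[
\sum_{\chi'}b_{\chi'}\varphi_{\chi'}(c)=\sum_{j\ge0}W_j\,[x^{j+1}]\,c\{x\}.
\]
The right side vanishes on the kernel of the surjection $c\mapsto c\{x\}$. The $\varphi_{\chi'}$ are distinct ring homomorphisms, so each one with $b_{\chi'}\neq0$ vanishes on this ideal. It is therefore evaluation at some $x=x_{\chi'}$. It follows that $\sum b_{\chi'}=0$ and $\sum b_{\chi'}x_{\chi'}^{j+1}=W_j$ for $j\geq0$.

Now let $\tau_o$ be cuspidal. By the Mackey formula, only three double cosets of $P$ support endomorphisms of $R(\tau_o\boxtimes\chi)$. They are $P$ itself, the big cell, and the set of $g$ with $L\cap gL=0$ and $gL\subseteq L^\perp$. The first two support only the scalars and the multiples of the standard intertwiner $M$, which is invertible \cite{HL}. The element $\Phi_{V'}(s)$ involves only $g$ with $\rk(g-1)\le r$. If such a $g$ has $L\cap gL=0$, then $(g-1)V'=(g-1)L$ has orthogonal complement $\ker(g-1)$, which meets $L$ trivially. So $g$ is in the big cell. Hence $\Phi_{V'}(s)$ acts as $\kappa_0+\kappa_1M$, and $\kappa_1\ne0$ by \eqref{F}. It follows that $M$ is a nonzero scalar on each isotypic component. Since $F$ is the kernel of this intertwiner, $b_{\chi'}$ is a nonzero multiple of the trace of $M$ on the component of $\chi'$.
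\end{proof}
\noindent
We call $x_{\chi'}$ the \emph{content} added to $\chi$. In terms of the rational functions $W$, adding the content $x$ multiplies $W_{\chi,o}(z)$ by
\begin{equation}\label{box}
\frac{(1-xz)^2}{(1-Qxz)(1-Q^{-1}xz)} .
\end{equation}

\begin{proposition}\label{vacuum}
We have $A_{0,o}=(x+x')/(1-Q^{-1})$, where $xx'$ is real and $|xx'|=Q^{-1-\eps/2}$. Moreover:
\begin{itemize}
\item if $|o|>1$, then $x$ is real and $x'=\eta_oQ^{-1/2}x$;
\item if $\eps=-1$ and $o=\{1\}$, then $x$ is real and $x'=-x/q$;
\item in the remaining linear cases, $x'=-x$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $V=0$. Then $R(\tau_o)=\chi_1+\chi_2$ has two constituents, whose degrees have ratio $\gamma=Q^{1/2}$, $q$, $1$ in the three cases listed. For linear colours this is a computation in $SL_2(\F_q)$ or $O_2^+(\F_q)$. For $|o|=2d$ it follows from Lusztig's Jordan decomposition \cite[Theorem 13.23, Remark 13.24]{DM}, as the relevant centraliser is $GL_2(\F_{q^d})$ or $U_2(\F_{q^d})$. (When $\eps=1$ we apply this to $SO(V')$. The two characters remain irreducible on induction to $O(V')$, since their semisimple label has no eigenvalue $\pm1$.)

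By Proposition \ref{branch}, $W_{0,o}=1/(1-xz)(1-x'z)$, which gives the shape of $A_{0,o}$. The $p_k[A_{0,o}]$ are real, so $xx'$ is real. If $\gamma\ne1$, then $\chi_1$ and $\chi_2$ are real characters, so $x$ and $x'$ are real.

Let $w_i=\chi_i(1)/(\chi_1(1)+\chi_2(1))$. Let $\psi_i(g)$ be the trace of the compression of $g$ to the copy of $\tau_o$ in the $\UU$-invariants of $\chi_i$. The function $F$ is invariant under conjugation by $GL(L)$ and vanishes at $1$, so $F=\beta(\psi_1-\psi_2)$ for some $\beta$. We have $\sum_g|F(g)|^2=|\UU|^2|GL_r|q^{r^2/2}$ and $\sum_g|\psi_i(g)|^2=|\UU||GL_r|/w_i$. Hence $|\beta|^2=|\UU|q^{r^2/2}w_1w_2$. Taking $c=s$ in \eqref{F} gives
\[
\beta\,\tau_o(1)(Q-1)(x-x')=|\UU||GL_r|\,q^{-r^2/2}.
\]
Next we sum $F$ over the opposite unipotent radical $\UU^-$. The map $u\mapsto Y_u$ is a bijection from the elements of $\UU^-$ in the big cell to the null forms, so the sum is $|GL_r|\varphi_0(s)$. On the other hand $ee^-e=M^*M$ for the idempotents $e,e^-$ of $\UU,\UU^-$ and a suitably scaled $M$. The eigenvalues $M_i$ of $M$ satisfy $\sum w_iM_i=0$ and $\sum w_i|M_i|^2=|\UU|^{-1}$, as one sees by taking traces. So $|\UU||M_1|^2=w_2/w_1$ and $|\UU||M_2|^2=w_1/w_2$, and
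\[
|GL_r|\,\frac{x+x'}{1-Q^{-1}}=\beta\,\tau_o(1)\Big(\frac{w_2}{w_1}-\frac{w_1}{w_2}\Big).
\]
Finally, $|GL_r|/\tau_o(1)=q^{r(r-1)/2}(Q-1)\theta$, where $\theta=1$ if $\tau_o$ is cuspidal and $\theta=(\gamma-1)/(\gamma+1)$ if $o$ is split. Substituting,
\[
|x-x'|=Q^{-(2+\eps)/4}\,\theta\,(\gamma^{1/2}+\gamma^{-1/2}),\qquad|x+x'|=Q^{-(2+\eps)/4}\,\theta^{-1}(\gamma^{1/2}-\gamma^{-1/2}).
\]
The result follows, after exchanging $x$ and $x'$ if necessary.
\end{proof}

\section{Generators for the Ring of Forms}
\begin{definition}
Let $f_\alt$ and $f_\sym$ be the indicator functions of alternating and of symmetric forms. Let $f_\sgn$ be $f_\sym$ multiplied pointwise by the quadratic character of $\det Y$. For $*\in\{\alt,\sym,\sgn\}$ put
\[
C_*(h)=\sum_{r\ge0}Z_r(h)\,\Upsilon_r\,f_{*,r}\in H[[h_0,h_1,\ldots]],\qquad c_*=C_*(h)^{-1},
\]
where $f_{*,r}$ is the component of degree $r$.
\end{definition}
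\noindent
The coefficients lie in $H$ by Lemma \ref{stable}. The functions $f_\alt$ and $f_\sym$ represent $\varphi_0$ for $\eps=1$ and $\eps=-1$ respectively. Let $x_o,x_o'$ be the corresponding numbers from Proposition \ref{vacuum}. Multiplying by the quadratic character of $\det Y$ is an isometric ring automorphism of $H$, which sends $s_\lambda[X_o]$ to $(\pm1)^{|\lambda|}s_\lambda[X_{-o}]$. So for $*=\sgn$ we take $x_o,x_o'$ to be the numbers of $f_\sym$ in colour $-o$, multiplied by this sign.

By \eqref{norm} we have $f_*=q^{-N^2/2}\nabla^{-1}\prod_o\Exp[A_oX_o]$, where $A_o=(x_o+x_o')/(1-Q_o^{-1})$. Applying \eqref{unip},
\begin{equation}\label{C}
C_*(h)=\prod_o\Exp\Big[\big(\eta_oQ_o^{-1/2}h(o)\big)\cdot A_oX_o\Big],\qquad c_*=\prod_o\Exp\Big[\frac{a_o+b_o}{1-Q_o}X_o\Big],
\end{equation}
where
\begin{equation}\label{ab}
a_o=\eta_oQ_o^{1/2}h(o)\,x_o,\qquad b_o=\eta_oQ_o^{1/2}h(o)\,x_o' .
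\end{equation}

To study these series we parametrise colours by $y=\xi+\xi^{-1}$. Let $\mathsf F\in\Z[y]$ satisfy $\mathsf F(\xi+\xi^{-1})=\xi^q+\xi^{-q}$, and let $\mathsf F^k$ be its $k$-th iterate. The orbits of $\mathsf F$ on the roots of $\mathsf F^k(y)-y$ correspond to the set $\mathcal O_k$ of colours whose size divides $2k$. At such a root the derivative of $\mathsf F^k(y)-y$ is
\[
\delta_k(o)=(\eta_oq^d)^{k/d}-1\quad\text{if }|o|=2d,\qquad\delta_k(o)=q^{2k}-1\quad\text{if }|o|=1 .
\]
Substitution of $\mathsf F$ defines an action of the cyclic group of order $k$ on $\mathcal B=\Z[y]/(\mathsf F^k(y)-y)$. We regard invariants as functions on $\mathcal O_k$, and write $\mathrm{Nm}$ for the product over the group. Define $\tilde h$ by $\tilde h(\xi+\xi^{-1})=h(\xi)h(\xi^{-1})$.

\begin{lemma}\label{necklace}
The coefficients of $\mathrm{Nm}(\tilde h)$, as a series in the $h_i$, span the invariants of $\mathcal B$ over $\Z$. If $(v_i)$ is a basis of the invariants, then $\det(v_i(o))^2=\pm\prod_{o\in\mathcal O_k}\delta_k(o)$.
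\end{lemma}
\begin{proof}
The \emph{words} $\prod_{i=0}^{k-1}\mathsf F^i(y)^{m_i}$ with $0\le m_i<q$ are monic of degrees $0,\ldots,q^k-1$. So they form a basis of $\mathcal B$, which the group permutes by rotation. The invariants have a basis of orbit sums.

It suffices to prove the first claim over each $\overline\F_\ell$. There every polynomial in $y$ is a specialisation of $\tilde h$, because $y-u-u^{-1}=-u^{-1}(\xi-u)(\xi^{-1}-u)$. We show by induction on $j\mid k$ that the span of the norms contains the trace, from the subgroup of order $j$, of any word fixed by that subgroup. Such a word is the norm over the subgroup of some polynomial $v$. The coefficient of $t^j$ in $\mathrm{Nm}(1+tv)$ is a sum over the $j$-element subsets of the group. The cosets of our subgroup contribute the required trace. Any other subset has a smaller stabiliser, so its orbit contributes a combination of traces of words from smaller subgroups. This completes the induction.

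For the second claim, let $\mathrm{res}(v)=\sum_yv(y)/\delta_k(y)$, summed over the roots. By Euler's formula, $\mathrm{res}(vv')$ is a perfect pairing on $\mathcal B$. It is invariant, so it pairs the invariants perfectly with the coinvariants, which are free on representatives $w$ of the orbits of words. Let $v_w$ be the orbit sum of $w$ and $n_w$ the size of its orbit, and let $n_o$ be the size of an orbit of roots. Then
\[
\mathrm{res}(v_wv')=\sum_o\frac{n_o\,v_w(o)v_{w'}(o)}{n_{w'}\,\delta_k(o)}\qquad\text{for }v'=w' .
\]
For each $j\mid k$, the map $\mathsf F^j$ fixes $q^j$ roots and $q^j$ words. So the multisets $\{n_o\}$ and $\{n_w\}$ agree, and taking determinants gives the claim.
\end{proof}

\begin{theorem}\label{poly}
The ring $H[1/2]$ is a polynomial ring over $\Z[1/2p]$, and it is generated by the coefficients of $C_\alt(h)$, $C_\sym(h)$ and $C_\sgn(h)$.
\end{theorem}
\begin{proof}
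In this proof a \emph{unit} is a unit in the ring of algebraic integers with $2p$ inverted. The ring $H_\C$ is freely generated by the $s_{(j)}[X_o]$, and $s_{(j)}\equiv p_j/j$ modulo decomposable elements. We choose a second set of free generators, lying in $H$, and let $M_j$ be the transition matrix on indecomposables of degree $j$.

In odd degree $j$ only the two linear colours occur. We take the coefficients of $h_0^j$ in $C_\sym$ and $C_\sgn$. By \eqref{C} and Proposition \ref{vacuum}, modulo decomposables they are unit multiples of $s_{(j)}[X_{\{1\}}]$ and $s_{(j)}[X_{\{-1\}}]$. So $\det M_j$ is a unit.

In degree $2k$, the same two results show that the component of $C_\alt(h)$ is congruent to
\[
\sum_{o\in\mathcal O_k}u_o\,\frac{\mathrm{Nm}(\tilde h)(o)}{\delta_k(o)}\;s_{(2k/|o|)}[X_o],
\]
where the $u_o$ are units. By Lemma \ref{necklace}, we may choose integer combinations of its coefficients for which $\mathrm{Nm}(\tilde h)$ is replaced by the elements of a basis of the invariants. Then $(\det M_{2k})^2$ is a unit times $\prod_{o\in\mathcal O_k}\delta_k(o)^{-1}$.

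Let $H_m'\subseteq H_m$ be the lattice spanned by the monomials of degree $m$ in the chosen generators. It has full rank. We show that $H'_m$ and $H_m$ have Gram determinants with the same valuation $v$ at each prime $\ell\nmid2q$. This proves the theorem. Put $P(t)=\sum_m\rk(H_m)t^m$.

The monomials in the $s_{(j)}[X_o]$ span the same lattice as the $s_{\bl}$, whose Gram determinant is a unit by \eqref{norm}. The transition matrix to our monomials is block triangular for the number of factors. Its determinant is $\prod_j(\det M_j)^{e_{j,m}}$, where $e_{j,m}$ counts the occurrences of a fixed generator of degree $j$ among all monomials of degree $m$. Since $\sum_me_{j,m}t^m=P(t)t^j/(1-t^j)$,
\begin{equation}\label{gram}
-\sum_mv(\mathrm{Gram}\,H_m')\,t^m=P(t)\sum_{k\ge1}\sum_{o\in\mathcal O_k}v(\delta_k(o))\frac{t^{2k}}{1-t^{2k}} .
\end{equation}

The corresponding series for $H$ is $\sum_{[Y]}v(|\Aut Y|)\,t^{\dim Y}$. By Subsection \ref{forms}, it is $P(t)$ times a sum over pairs $(o,i)$. The term for $(o,i)$ is $\sum_\Gamma v(|\Gamma|)u^m\big/\sum_\Gamma u^m$, where $u=t^{i|o|}$ and $\Gamma$ runs over the possible factors of $\Aut Y$, with $m$ the multiplicity. If $|o|=2d$, then $v(|\Gamma|)=\sum_{j\le m}v(\delta_{dj}(o))$, so the term is $\sum_jv(\delta_{dj}(o))u^j$. For symplectic factors it is $\sum_kv(q^{2k}-1)u^{2k}$ in the same way. For orthogonal factors the denominator is $(1+u)/(1-u)$. After adding the contributions of the two types in each dimension, the numerator is
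\[
\sum_kv(q^{2k}-1)\big(u^{2k}+2u^{2k+1}+2u^{2k+2}+\cdots\big),
\]
so the term is again $\sum_kv(q^{2k}-1)u^{2k}$. In every case we obtain $\sum_kv(\delta_k(o))t^{2ki}$, summed over the $k$ with $o\in\mathcal O_k$. Summing over $o$ and $i$ gives \eqref{gram}.
\end{proof}

\section{Centres of the Symplectic and Orthogonal Group Rings}
\noindent
The elements $\Phi_V(c_*)$ are not integral in general. We now show that dividing by the value at $V=0$ removes all denominators.

\begin{proposition}\label{integral}
The coefficients of $c_*/\varphi_0(c_*)$ lie in $H^\natural$.
\end{proposition}
\begin{proof}
Let $f$ have degree $a$. By \eqref{D}, \eqref{C} and Lemma \ref{shift},
\[
\langle Tc_*,f\rangle=\varphi_0(q^{-aN}D_fc_*)=q^{a^2/2}\,\varphi_0(c_*)\,(\nabla f)\Big[\frac{a_o+b_o}{1-Q_o}+\frac{a_ob_o}{Q_o}\cdot A_{0,o}\Big],
\]
where the displayed alphabet is substituted in colour $o$. By \eqref{norm} this says that
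\[
Tc_*=\varphi_0(c_*)\;c_*\prod_o\Exp\big[\big(h(o)^2x_ox_o'\big)\cdot A_{0,o}X_o\big].
\]
Let $j=1$ if $*=\alt$ and $j=0$ otherwise. By Proposition \ref{vacuum}, $x_ox_o'=\eta_oQ_o^{-1/2-j}$, except possibly for a sign at each linear colour. The polynomials $\pm1$ and $\pm\xi$ take every pair of signs on the two linear colours, and their product over any other colour is $1$. So one of them, say $u$, gives $h'=q^{-j}uh^2$ with $\eta_oQ_o^{-1/2}h'(o)=h(o)^2x_ox_o'$ for all $o$. By \eqref{C}, the last product above is $C_\alt(h')$ if $\eps=1$, and $C_\sym(h')$ if $\eps=-1$. Hence $T(c_*/\varphi_0(c_*))$ has coefficients in $H$, and Corollary \ref{test} applies.
\end{proof}

\begin{theorem}\label{main}
Let $q$ be odd, let $G=G(V)$ be a symplectic or orthogonal group over $\F_q$, and let $n=\lfloor\dim V/2\rfloor$. For $*\in\{\alt,\sym,\sgn\}$ put
\[
E_*=\Phi_V(q^{-nN}c_*)\big/\varphi_0(c_*).
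\]
\begin{enumerate}
\item The coefficients of the three series $E_*$ lie in $Z(\Z[1/p]G)$, and they generate $Z(\Z[1/2p]G)$ as a $\Z[1/2p]$-algebra.
\item They are the images of generators of the polynomial ring $H^\natural[1/2]$, which depends only on $q$ and $\eps$.
\item With $a_o,b_o$ as in \eqref{ab}, every irreducible character $\chi$ of $G$ satisfies
\[
\omega_\chi(E_*)=\exp\sum_o\sum_{k\ge1}\frac{a_o^k+b_o^k}{k(1-Q_o^k)}\big(p_k[A_{\chi,o}]-p_k[A_{0,o}]\big).
\]
\item Suppose $\chi$ is obtained from a character $\chi_0$ by successively inducing with cuspidal representations $\tau_{o_1},\ldots,\tau_{o_m}$ and taking constituents. If the contents added are $x_1,\ldots,x_m$, then
\[
\omega_\chi(E_*)=\omega_{\chi_0}(E_*)\prod_{i=1}^m(1-a_{o_i}x_i)(1-b_{o_i}x_i).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Filter $H^\natural$ by degree. By Proposition \ref{onto}, its associated graded ring is $H$. The coefficients of $c_*/\varphi_0(c_*)$ lie in $H^\natural$ by Proposition \ref{integral}, and they equal the coefficients of $c_*$ up to terms of lower degree. The latter generate the same ring as the coefficients of $C_*(h)$. So by Theorem \ref{poly}, $H^\natural[1/2]$ is a polynomial ring generated by the coefficients of the series $c_*/\varphi_0(c_*)$. By Proposition \ref{onto}, $\Phi_V\circ q^{-nN}$ maps $H^\natural$ onto $Z(\Z[1/p]G)$. This proves (1) and (2). Part (3) is \eqref{C} evaluated at the alphabets of $\chi$, and (4) follows from (3) and Proposition \ref{branch}.
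\end{proof}

\begin{corollary}
Let $\ell\nmid2q$ be a prime. The coefficients of the $E_*$ generate the centre of the group algebra of $G$ over any field of characteristic $\ell$. Two irreducible characters $\chi,\psi$ lie in the same $\ell$-block if and only if $\omega_\chi(E_*)$ and $\omega_\psi(E_*)$ are coefficientwise congruent modulo a fixed prime above $\ell$, for each of the three series.
\end{corollary}
\begin{proof}
The centre has a basis of class sums, so it commutes with change of coefficients. Two characters lie in the same block exactly when their central characters are congruent on the centre, and this can be tested on generators.
\end{proof}
\noindent
The distribution of characters into blocks was determined by Fong and Srinivasan \cite{FS} using different methods. Theorem \ref{main} gives more than this partition, since it identifies the whole centre as a ring of functions on the irreducible characters.

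\begin{example}
Let $G=Sp_{2n}(\F_q)$. The coefficient of $h_0$ in $E_\sym$ is $1-q^{-n}(1+\Sigma)$, where $\Sigma$ is the sum of all transvections. In colour $\{1\}$ we may take $s_{(1)}$ to be the constant function $q^{1/4}$. Then $x=q^{1/4}$ and $x'=-q^{-3/4}$. Let $\chi$ be a constituent of the permutation character on the cosets of a Borel subgroup. By Proposition \ref{branch} and \eqref{box}, the contents added in reaching $\chi$ are $xq^{c(\square)}$ for $\square\in\alpha$ and $x'q^{c(\square)}$ for $\square\in\beta$, for a bipartition $(\alpha,\beta)$ of $n$. For $*=\sym$ we have $a=tq^{3/4}$ and $b=-tq^{-1/4}$, where $t=h(1)$. So Theorem \ref{main}(4) gives the formula in the introduction.

When $n=1$ the two eigenvalues are $(1-qt)(1+t)$ and $(1-q^{-1}t)(1+t)$. Their linear terms say that $\Sigma$ acts by $q^2-1$ and by $0$. These are its eigenvalues on the trivial and Steinberg representations of $SL_2(\F_q)$.
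\end{example}

\end{document}
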